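\documentclass[oneside]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem*{Q}{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Split tangent sheaves and Cramer's rule]
{Stability of Split Tangent Sheaves via Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cukierman and Pereira on the
stability of foliations and distributions with split tangent sheaf on
projective spaces. One argument covers all codimensions. It deforms the
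vector fields which generate the tangent sheaf, using Cramer's rule, a
regular sequence of three polynomials and the semicontinuity of the rank
of a matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results}

This article is concerned with the behavior, under deformation, of the
tangent sheaf of a singular foliation or distribution on $\mathbb P^n$.

Such an object is given by a homogeneous differential form on
$\mathbb C^{n+1}$, and its tangent sheaf is a sum of line bundles when
the polynomial vector fields annihilating the form admit a basis.
Cukierman and Pereira \cite{CP} proved that nearby forms inherit this
property, provided that a certain singular set has codimension at least
three. We will derive their theorem from an elementary fact about
matrices of polynomials.

The definitions and statements come after a review of the existing
proofs and a description of ours.

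\subsection{Known Results}

A version of the theorem for foliations on $\mathbb P^3$ was obtained in
\cite{CCGL} from the deformation theory of vector bundles and a local
study of integrable $1$-forms. Later work has followed three routes.

\begin{enumerate}
\item[(a)] The proof in \cite{CP} is infinitesimal. It parametrizes the
split distributions and shows that the image of the derivative contains
the Zariski tangent space of the space of foliations or distributions.
The ingredients are a normal form for $d\omega$, a description of the
tangent spaces of the Grassmannian, and division lemmas based on
\cite{Saito} and on the vanishing of
$\mathrm H^1(\mathbb C^{n+1}\setminus Z,\mathcal O)$ for
$\codim Z\ge3$. Velazquez \cite{V} extended this method to toric
varieties.

\item[(b)] Quallbrunn \cite{Quall} recovered and generalized the
codimension one case. His final deduction is brief. It rests on his
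comparison between flat families of distributions and of Pfaff systems,
and on a flatness theorem for the singular scheme of a family of
foliations.

\item[(c)] Pereira and dos Santos \cite{PS} used commutative algebra to
prove that local freeness of the tangent sheaf is an open condition in
smooth proper families over Noetherian bases, under similar hypotheses
on the singularities. For foliations they allow Kupka singularities in
every codimension.
\end{enumerate}

These extensions reach well beyond $\mathbb P^n$, and we do not reprove
them.

\subsection{Motivation: Solutions of Linear Systems}

The condition $i_X\omega=0$ is a linear system for the coefficients of
the vector field $X$. So the theorem is essentially an instance of the
following.

\begin{Q}
Let $A_t$ be a family of matrices of homogeneous polynomials. When does
a homogeneous solution of $A_oX=0$ extend to a solution of $A_tX(t)=0$?
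\end{Q}

Once the degree of $X$ is fixed, $A_t$ becomes a linear map $\alpha_t$
between finite dimensional spaces. The only danger is that its rank may
increase when $t$ leaves $o$. Bordering $A_t$ with an extra column and
taking minors gives a second linear map $\beta_t$ with
$\beta_t\alpha_t=0$. Our hypotheses imply that
$\ker\beta_o=\operatorname{im}\alpha_o$. Since the rank of $\beta_t$
cannot decrease near $o$, the rank of $\alpha_t$ cannot increase.

This argument produces a Zariski neighborhood directly. It needs no
tangent spaces to spaces of forms, no flatness criteria, no deformation
theory of vector bundles and no structure theorem for Kupka
singularities.

\subsection{Basic Definitions}

Fix integers $n\ge3$, $1\le q\le n-1$ and $d\ge0$, and put $p=n-q$.
Write $S=\mathbb C[x_0,\ldots,x_n]$ and let $S_k$ be its part of degree
$k$. A vector field or form on $\mathbb C^{n+1}$ has degree $k$ if its
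coefficients lie in $S_k$. The radial vector field is
$R=\sum x_i\,\partial/\partial x_i$. For a polynomial form $\Theta$ we
denote its zero set by $\sing(\Theta)$, and we set
\[
\ker\Theta=\{X\in S^{n+1}\ |\ i_X\Theta=0\},
\]
a module of polynomial vector fields. We call $\Theta$
{\bf decomposable} if each value $\Theta(x)$ is a wedge product of
covectors, possibly zero.

A {\bf distribution} $\mathcal D=[\omega]$ on $\mathbb P^n$, of
codimension $q$ and degree $d$, is a decomposable $q$-form $\omega$ of
degree $d+1$, taken up to a scalar, with $i_R\omega=0$ and
$\codim\sing(\omega)\ge2$. It is a {\bf foliation} if in addition
\begin{equation}\label{E:int}
(i_v\omega)\wedge d\omega=0\quad\text{for all }
v\in\textstyle\bigwedge^{q-1}\mathbb C^{n+1}.
\end{equation}
As in \cite{CP}, $\mathscr D_q(n,d)$ and $\mathscr F_q(n,d)$ are the
quasi-projective varieties of these distributions and foliations.

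The {\bf tangent sheaf} $T\mathcal D\subset T\mathbb P^n$ consists of
the local vector fields which annihilate $\omega$. Away from
$\sing(\omega)$ it is a subbundle of rank $p$.

\subsection{Main Results}

\begin{THM}\label{T:1}
Suppose that $\mathcal F=[\omega]\in\mathscr F_q(n,d)$ satisfies
\[
\codim\sing(d\omega)\ge3\qquad\text{and}\qquad
T\mathcal F\cong\bigoplus_{i=1}^{p}\mathcal O_{\mathbb P^n}(e_i).
\]
Then all the foliations in some Zariski neighborhood of $\mathcal F$ in
$\mathscr F_q(n,d)$ have tangent sheaf isomorphic to $T\mathcal F$.
\end{THM}

\begin{THM}\label{T:2}
Suppose that $q\ge2$ and that
$\mathcal D=[\omega]\in\mathscr D_q(n,d)$ satisfies
\[
\codim\sing(\omega)\ge3\qquad\text{and}\qquad
T\mathcal D\cong\bigoplus_{i=1}^{p}\mathcal O_{\mathbb P^n}(e_i).
\]
Then all the distributions in some Zariski neighborhood of $\mathcal D$
in $\mathscr D_q(n,d)$ have tangent sheaf isomorphic to $T\mathcal D$.
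\end{THM}

Theorem \ref{T:1} for $q=1$ is \cite[Theorem 1]{CP}, and Theorem
\ref{T:2} contains \cite[Theorem 2]{CP}. The case $q\ge2$ of Theorem
\ref{T:1} costs nothing more. Its hypothesis on $d\omega$ is the Kupka
condition considered in \cite{PS}, and we claim novelty only for the
proof.

In both theorems we obtain vector fields which realize the splitting and
depend regularly on the parameter. In \S\ref{S:app} we use them to
recover the rigidity criterion \cite[Theorem 3]{CP}.

\section{Preliminaries}

\subsection{Polynomial Matrices}\label{S:matrices}

The rank of a matrix $A$ with entries in $S$ is its rank over the field
of rational functions. Equivalently, it is the largest rank of the
complex matrices $A(x)$.

We need one textbook fact about $S$, a form of Macaulay's theorem
\cite[Corollary 2.1.4 and Theorem 2.1.9]{BH}: \emph{a proper ideal of $S$
whose zero set has codimension at least three contains a regular sequence
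$f_1,f_2,f_3$.} Thus $f_1\ne0$, $f_2$ is not a zero divisor modulo
$f_1$, and $f_3$ is not a zero divisor modulo $(f_1,f_2)$.

\subsection{The Tangent Sheaf and the Kernel of $\omega$}

\begin{lemma}\label{L:basis}
Let $\mathcal D=[\omega]$ be a distribution with
$T\mathcal D\cong\bigoplus\mathcal O_{\mathbb P^n}(e_i)$. Then
$\ker\omega$ is a free $S$-module with a basis $R,X_1,\ldots,X_p$, where
$X_i$ has degree $1-e_i$. The morphism
$\bigoplus\mathcal O_{\mathbb P^n}(e_i)\to T\mathbb P^n$ defined by the
$X_i$ is an isomorphism onto $T\mathcal D$.
\end{lemma}

\begin{proof}
Line bundles on $\mathbb P^n$ have no $\mathrm H^1$, so the Euler
sequence identifies $\mathrm H^0(T\mathbb P^n(k-1))$ with the vector
fields of degree $k$ modulo multiples of $R$. Therefore
\[
\ker\omega/SR=\bigoplus_k\mathrm H^0(\mathbb P^n,T\mathcal D(k-1)).
\]
The splitting provides a basis of the right hand side, with elements of
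degrees $k=1-e_i$. Take for $X_i$ homogeneous lifts of these elements.
\end{proof}

\subsection{The Kernel of $d\omega$}

The idea of working with $d\omega$ comes from \cite{CP}. The next lemma
takes the place of the normal form in \cite[Lemma 2.1]{CP}.

\begin{lemma}\label{L:domega}
If $[\omega]$ is a foliation then $d\omega$ is decomposable and
\[
\ker\omega=SR\oplus\ker d\omega .
\]
\end{lemma}

\begin{proof}
At a point where $\omega=\theta_1\wedge\cdots\wedge\theta_q\ne0$,
equation (\ref{E:int}) says that $\theta_j\wedge d\omega=0$ for all $j$.
Hence $d\omega=\theta\wedge\omega$ at that point, for some covector
$\theta$. Decomposability is a closed condition, so $d\omega$ is
decomposable everywhere.

Euler's formula reads $i_Rd\omega=c\,\omega$ with $c=d+q+1$. It shows
that $SR\cap\ker d\omega=0$. It also gives
$c\,i_X\omega=-i_Ri_Xd\omega$, whence $\ker d\omega\subset\ker\omega$.

Finally, let $X\in\ker\omega$. At the points considered above we have
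$i_Xd\omega=\theta(X)\,\omega$, so $i_Xd\omega=g\,\omega$ for a rational
function $g$. The coefficients of $\omega$ have no common factor, so
$g\in S$. Then $X-(g/c)R\in\ker d\omega$.
\end{proof}

\section{A Division Lemma}

\begin{lemma}\label{L:div}
Let $A:S^a\to S^b$ be a matrix of rank $r\ge1$ such that
\begin{enumerate}
\item[(i)] the set $\{x\ |\ \rk A(x)<r\}$ has codimension at least three;
\item[(ii)] the $S$-module $\ker A$ is free.
\end{enumerate}
If $\eta\in S^b$ and the bordered matrix $(A\,|\,\eta)$ still has rank
$r$, then $\eta=AX$ for some $X\in S^a$.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero $r\times r$ minor of $A$. Then $\eta$ is a linear
combination, with rational coefficients, of the $r$ columns of $A$ which
pass through this minor. By Cramer's rule, $f$ is a common denominator
for the coefficients. Thus $I\eta\subset A(S^a)$, where $I$ is the ideal
generated by the $r\times r$ minors.

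If $I=S$ we are done. Otherwise, by (i) and \S\ref{S:matrices}, $I$
contains a regular sequence $f_1,f_2,f_3$. Write $f_i\eta=AX_i$. The
vectors $Y_{ij}=f_iX_j-f_jX_i$ belong to $\ker A$ and satisfy
\[
f_3Y_{12}=f_2Y_{13}-f_1Y_{23}.
\]
Read this identity in a basis of $\ker A$. Since $f_3$ is not a zero
divisor modulo $(f_1,f_2)$, we get $Y_{12}=f_1Z_2-f_2Z_1$ with
$Z_1,Z_2\in\ker A$. In other words,
\[
f_1(X_2-Z_2)=f_2(X_1-Z_1).
\]
Since $f_2$ is not a zero divisor modulo $f_1$, we have $X_1-Z_1=f_1X$
for some $X\in S^a$. Applying $A$ gives $f_1\eta=f_1AX$, and so
$\eta=AX$.
\end{proof}

\begin{remark}
This is a standard depth argument written in coordinates: the cokernel
of $A$ has projective dimension at most two, so it has no nonzero element
supported in codimension three. Compare the acyclicity lemma of
\cite{PeSz} and the division theorem of \cite{Saito}.
\end{remark}

\section{Deformations with Split Tangent Sheaf}

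We first answer the Question of the Introduction, and then deduce the
two theorems together.

\begin{prop}\label{P:lift}
Let $W$ be a quasi-projective variety, possibly reducible, and let
$o\in W$. Let $A_t$, $t\in W$, be $b\times a$ matrices of rank at most
$r$, whose entries lie in $S_\delta$ and depend regularly on $t$. Assume
that $A_o$ satisfies the hypotheses of Lemma \ref{L:div}. Then for each
$X\in S_k^a$ with $A_oX=0$ there is a regular map
$t\mapsto X(t)\in S_k^a$, defined on a Zariski neighborhood of $o$, such
that
\[
X(o)=X\qquad\text{and}\qquad A_tX(t)=0 .
\]
\end{prop}

\begin{proof}
Consider the linear maps of finite dimensional vector spaces
\[
E=S_k^a\ \xrightarrow{\ \alpha_t\ }\ F=S_{k+\delta}^b
\ \xrightarrow{\ \beta_t\ }\ S_{k+(r+1)\delta}^m ,
\]
where $\alpha_t$ is multiplication by $A_t$, and $\beta_t(\eta)$ is the
list of the $(r+1)\times(r+1)$ minors of $(A_t\,|\,\eta)$ which involve
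the last column. Both maps depend regularly on $t$.

Bordering $A_t$ with a combination of its columns does not raise its
rank, so $\beta_t\alpha_t=0$. Conversely, if $\beta_o(\eta)=0$ then
$(A_o\,|\,\eta)$ has rank $r$, and Lemma \ref{L:div} gives $\eta=A_oY$.
We may replace $Y$ by its part of degree $k$. Hence
$\ker\beta_o=\operatorname{im}\alpha_o$.

Let $E'\subset E$ be a complement of $\ker\alpha_o$. On a Zariski
neighborhood of $o$, the map $\alpha_t$ is injective on $E'$ and
$\rk\beta_t\ge\rk\beta_o$. There we have
\[
\rk\alpha_t\le\dim F-\rk\beta_t\le\dim F-\rk\beta_o=\rk\alpha_o=\dim E',
\]
and consequently $\alpha_t(E')=\alpha_t(E)$. So there is a unique
$Y(t)\in E'$ with $\alpha_tY(t)=\alpha_tX$. It is regular in $t$ by
Cramer's rule, and $Y(o)=0$. Take $X(t)=X-Y(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T:1} and \ref{T:2}]
Choose a linear functional $\lambda$ on the space of $q$-forms of degree
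$d+1$ with $\lambda(\omega)=1$. Let $W$ be the open subset
$\{\lambda\ne0\}$ of $\mathscr F_q(n,d)$, respectively of
$\mathscr D_q(n,d)$. Write its points as $\mathcal D_t=[\omega_t]$ with
$\lambda(\omega_t)=1$ and $\omega_o=\omega$. Set
\[
(\Theta_t,r)=(d\omega_t,\,q+1)\ \text{ for Theorem \ref{T:1}},\qquad
(\Theta_t,r)=(\omega_t,\,q)\ \text{ for Theorem \ref{T:2}}.
\]
In either case $\Theta_t$ is a decomposable $r$-form with
$\ker\Theta_t\subset\ker\omega_t$; in the first case this is Lemma
\ref{L:domega}.

\smallskip
\noindent\emph{Deforming the generators.}
Take $X_1,\ldots,X_p$ as in Lemma \ref{L:basis}. For Theorem \ref{T:1},
use Lemma \ref{L:domega} to subtract homogeneous multiples of $R$ from
them, so that they form a basis of $\ker d\omega$. This does not change
the morphism to $T\mathbb P^n$ which they define. In both cases
$\ker\Theta_o$ is free and contains the $X_i$.

Let $A_t$ be the matrix of the contraction $X\mapsto i_X\Theta_t$. As
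$\Theta_t$ is decomposable, $A_t(x)$ has rank $r$ when
$\Theta_t(x)\ne0$, and vanishes otherwise. In particular the rank of
$A_o$ drops exactly on $\sing(\Theta_o)$, which has codimension at least
three. Proposition \ref{P:lift} therefore extends each $X_i$ to a regular
family $X_i(t)\in\ker\omega_t$ of vector fields of degree $1-e_i$. After
shrinking $W$, these define morphisms
\[
\phi_t:\bigoplus_{i=1}^p\mathcal O_{\mathbb P^n}(e_i)\longrightarrow
T\mathcal D_t\subset T\mathbb P^n ,\qquad t\in W .
\]

\smallskip
\noindent\emph{The deformed fields still generate.}
Let $\Sigma_t\subset\mathbb P^n$ be the zero set of
$R\wedge X_1(t)\wedge\cdots\wedge X_p(t)$. It is the set where $\phi_t$,
as a map of vector bundles with values in $T\mathbb P^n$, is not
injective. By Lemma \ref{L:basis} we have
$\Sigma_o\subset\sing(\omega)$, so some line $L$ misses $\Sigma_o$. The
projection $W\times L\to W$ is closed, hence $L$ misses $\Sigma_t$ for
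all $t$ in a Zariski neighborhood of $o$. Every hypersurface meets $L$,
so $\codim\Sigma_t\ge2$ for these $t$.

Outside $\Sigma_t\cup\sing(\omega_t)$, the morphism $\phi_t$ is an
injective map between vector bundles of rank $p$, and hence an
isomorphism. Thus any local section of $T\mathcal D_t$ is a unique
combination of the $X_i(t)$ away from a set of codimension at least two.
The coefficients extend across this set by Hartogs' theorem. Therefore
$\phi_t$ is an isomorphism onto $T\mathcal D_t$.
\end{proof}

\begin{remark}
Codimension two would not suffice in Proposition \ref{P:lift}. Take
$A_t=(x_0,\ x_1,\ tx_2)$, a variant of the example in
\cite[\S2]{Quall}. The kernel of $A_0$ is free, with basis
$(x_1,-x_0,0)$ and $(0,0,1)$. For $t\ne0$ the kernel of $A_t$ contains no
nonzero constant vector.
\end{remark}

\section{An Application: Rigidity of Group Actions}\label{S:app}

We finish by deducing \cite[Theorem 3]{CP} in the way done there. The
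additional input, used nowhere above, is Richardson's theorem
\cite{Rich}: if $\mathfrak g\subset\mathfrak{sl}(n+1,\mathbb C)$ is a
Lie subalgebra with
$\mathrm H^1(\mathfrak g,\mathfrak{sl}(n+1,\mathbb C)/\mathfrak g)=0$,
then its conjugates form a Zariski open subset of the variety of
subalgebras of the same dimension.

\begin{cor}
Let $\mathcal F=[\omega]\in\mathscr F_q(n,p)$ have tangent sheaf
$\mathfrak g\otimes\mathcal O_{\mathbb P^n}$, where
$\mathfrak g\subset\mathfrak{sl}(n+1,\mathbb C)$ is a Lie subalgebra.
Assume that $\codim\sing(d\omega)\ge3$ and that
$\mathrm H^1(\mathfrak g,\mathfrak{sl}(n+1,\mathbb C)/\mathfrak g)=0$.
Then the $\mathrm{Aut}(\mathbb P^n)$-orbit of $\mathcal F$ is dense in an
irreducible component of $\mathscr F_q(n,p)$.
\end{cor}

By Euler's formula $\sing(d\omega)\subset\sing(\omega)$, so the corollary
also applies when $\codim\sing(\omega)\ge3$.

\begin{proof}
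Apply the proof of Theorem \ref{T:1} with all $e_i=0$. For $t$ near $o$,
the classes of the $X_i(t)$ form a basis of the Lie algebra
$\mathfrak g_t=\mathrm H^0(\mathbb P^n,T\mathcal D_t)$ and generate
$T\mathcal D_t$. The map $t\mapsto\mathfrak g_t$ is regular, so by
Richardson's theorem $\mathfrak g_t$ is conjugate to $\mathfrak g$ on a
Zariski neighborhood of $o$. The orbit of $\mathcal F$ contains this
neighborhood and is irreducible. Its closure is therefore an irreducible
component.
\end{proof}

\end{document}
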